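\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\begin{document}

\title{Condensation threshold of the supersymmetric Ginzburg--Landau theory at finite fermion density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the supersymmetric Langevin theory of a real or complex Ginzburg--Landau field at fixed fermion density, on a lattice of any dimension. The thermodynamic limit is taken before the limit of weak noise $h$, and no ansatz is made for the fields. We find the limiting energy density exactly and prove that the Bose field condenses when the Landau parameter passes the Fermi energy. Above the bare critical temperature the mean square field is of order $h$. Between that temperature and the condensation point it is of order $h\ln(1/h)$ and is carried by a surface of nonzero wave vectors; we obtain the coefficients and the structure factor. Below the condensation point it stays positive as $h\to0$, and the condensate is inhomogeneous. The proofs rest on a lower bound for the Witten Laplacian that is uniform in the volume and in the fermion number.
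\end{abstract}

\maketitle

\section{Introduction}

Relaxational dynamics has a hidden supersymmetry. In the Martin--Siggia--Rose functional \cite{MSR}, the Jacobian of the Langevin equation is represented by Grassmann fields, which become superpartners of the order parameter \cite{PS,FT}. Their number is conserved. Ordinary stochastic dynamics takes place in the empty sector, and one may ask what becomes of a phase transition when the fermions have a finite density.

Olemskoi and Shuda \cite{OS} posed this question as a model of a Bose--Fermi mixture. From equations for the most probable fields they concluded that inhomogeneous fluctuations set in at the bare critical temperature $T_{c0}$, and that a condensate forms only at $T_c=(1-\sqrt{6\rho_c})T_{c0}$. Here $\rho_c$ is an undetermined integration constant. Their equations come from the substitution $\Phi\to e^{-\overline\theta\Psi}\Phi e^{\overline\theta\Psi}$. But $\overline\theta\Psi$ is Grassmann even and commutes with the superfield $\Phi$, so this substitution is the identity. The scenario therefore needs a different foundation.

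The Hamiltonian of the theory is the Witten Laplacian \cite{W}. For finitely many variables and weak noise, its lowest states with $k$ fermions sit on saddles with $k$ unstable directions \cite{W,HS}. T\u anase-Nicola and Kurchan developed this picture for Langevin systems \cite{TK}, and the exponentially small levels have since been analysed for every $k$ \cite{LNV}. These expansions are made at a fixed number of variables. Estimates uniform in that number are known for the lowest fermion sectors, mainly for one-well potentials \cite{Sj,MM} and for a double-well chain with three stationary points \cite{DL,BD}. At finite density $k$ is proportional to the volume, and the Hessian need not have a gap. We know of no earlier controlled result for the Ginzburg--Landau model in this regime.

We solve this problem in the weak-noise limit. The two-stage scenario of Ref.~\cite{OS} turns out to be right, while the threshold and the nature of the condensate are different.

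Section \ref{S2} defines the model and states the results. Section \ref{S3} derives volume-independent bounds on the energy. Section \ref{S4} treats the normal phase, where the Fermi sea breaks supersymmetry, and section \ref{S5} treats the condensate. Section \ref{S6} discusses the phase diagram, and the Appendix proves three auxiliary facts.

\section{Field-theoretical setting and main statements}\label{S2}

Take a periodic $d$-dimensional lattice with $N=L^d$ sites and a field $x_i\in\mathbb R^r$. The cases $r=1$ and $r=2$ are the real and the complex order parameter. In lattice units the free energy is
\begin{equation}
V(x)=\frac12\,x\cdot(K-\varepsilon)x+\frac14\sum_i|x_i|^4,\qquad
\varepsilon=\frac{T_{c0}-T}{T_{c0}},
\end{equation}
where $K$ is minus the lattice Laplacian, with dispersion $\omega(q)=2\sum_{\alpha=1}^d(1-\cos q_\alpha)$. Indices $a,b,c,e$ label a site together with a component. The Hessian of $V$ is
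\begin{equation}
M(x)=M_0+W(x),\qquad M_0=K-\varepsilon,\qquad W_i=|x_i|^2+2x_ix_i^{\rm T}.
\end{equation}
The matrix $W$ is block diagonal and nonnegative, and $\tr W=(r+2)|x|^2$. We order the eigenvalues of $M(x)$ as $\lambda_1(x)\le\dots\le\lambda_{rN}(x)$ and write $\lambda^\pm=\max(\pm\lambda,0)$.

The Langevin equation is $\dot x_a=-\partial_aV+\zeta_a$, with white noise of strength $2h$. The parameter $h$ is proportional to the temperature times the quartic coupling, and we treat it as independent of $\varepsilon$. The description by most probable fields corresponds to $h\to0$. In Hermitian form the supersymmetric evolution operator is \cite{TK}
\begin{equation}\label{H}
H=QQ^\dagger+Q^\dagger Q
=-h\nabla^2+\frac{|\nabla V|^2}{4h}-\frac12\tr M+\psi^\dagger M\psi ,
\end{equation}
where $\psi_a$ are Fermi operators, $\nabla$ acts on the $rN$ field variables, and
$Q=\sum_a\psi_a^\dagger(\sqrt h\,\partial_a+\partial_aV/2\sqrt h)$.

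Let $E_k$ be the lowest energy with $k$ fermions. Angle brackets denote averages in any normalized ground state $\Omega$ of this sector, so the field has the distribution $|\Omega(x)|^2$. The potential in Eq.~(\ref{H}) grows like $|x|^6$. Hence $\Omega$ exists and decays rapidly, which justifies the integrations by parts below. The observables are
\begin{equation}
\hat n=\frac{|x|^2}{N},\qquad n=\langle\hat n\rangle,\qquad
m=\frac1N\sum_ix_i,\qquad S(q)=\langle|\hat x(q)|^2\rangle ,
\end{equation}
with $\hat x$ the unitary Fourier transform. As in Ref.~\cite{OS}, condensation means a nonzero field in the weak-noise limit.

Let $dq$ be the normalized measure on the Brillouin zone, $\cN(\varepsilon)=\int_{\omega<\varepsilon}dq$, and $\nu=\cN'$. We call $\varepsilon$ regular if $\varepsilon\notin\{0,4,\dots,4d\}$. The fermion density and the Fermi energy are defined by
\begin{equation}
\frac{k}{rN}\to\rho\in(0,1),\qquad \cN(\varepsilon_F)=\rho .
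\end{equation}
We always let $L\to\infty$ first and then $h\to0$. Thus $o(1)$ is a quantity whose modulus has an upper limit in $L$ that vanishes as $h\to0$. Terms that vanish per site as $L\to\infty$ at fixed $h$ are dropped. Constants $C$ do not depend on $L$ or $h$.

\medskip\noindent\textbf{Statement A (energy).}
\emph{There are $h_0,C>0$, depending only on $d,r,\varepsilon$, such that for $h\le h_0$, all $L$ and all $k$,}
\begin{equation}\label{A}
\Big|E_k-\sum_{j\le k}\lambda_j^+(0)\Big|\le Ch^{1/3}N .
\end{equation}
\emph{In particular $E_k/N=re_0+o(1)$, where $e_0=\int_{\omega<\varepsilon_F}(\omega-\varepsilon)^+dq$.}

\medskip\noindent\textbf{Statement B (normal phase).}
\emph{Let $\varepsilon<\varepsilon_F$ be regular, and put}
\begin{equation}
\sigma=\int\frac{h\,dq}{\sqrt{(\omega-\varepsilon)^2+h}},\qquad
c_*=(r+2)[\rho-\cN(\varepsilon)] .
\end{equation}
\emph{Then}
\begin{gather}
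n=r\sigma+o(\sigma),\qquad E_k/N=re_0+c_*r\sigma+o(\sigma),\label{B1}\\
\frac1N\sum_q\Big|S(q)-\frac{rh}{\sqrt{(\omega(q)-\varepsilon)^2+h}}\Big|=o(\sigma).\label{B2}
\end{gather}

\medskip\noindent\textbf{Statement C (condensed phase).}
\emph{Let $\varepsilon>\varepsilon_F$. With probability $1-o(1)$,}
\begin{equation}\label{C1}
n_--o(1)\le\hat n\le n_++o(1),\qquad |m|^2\le\hat n^2/\varepsilon+o(1),
\end{equation}
\emph{where}
\begin{equation}\label{C2}
n_-=\frac r{r+2}\sup_{\varepsilon_F<\mu<\varepsilon}
\frac{\cN(\mu)-\rho}{\int_{\omega<\mu}dq/(\varepsilon-\omega)}>0,\qquad
n_+=\varepsilon-\int_{\omega<\varepsilon_F}\omega\,dq .
\end{equation}
\emph{If $d\ge2$ and $\varepsilon_F<4$, then $n_+$ can be replaced by a bound that tends to zero as $\varepsilon\downarrow\varepsilon_F$.}

\section{Supersymmetric bounds on the energy}\label{S3}

The central quantity is
\begin{equation}
\cE(x)=\sum_{j\le k}\lambda_j^++\sum_{j>k}\lambda_j^-
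=\sum_{j\le k}\lambda_j+\sum_j\lambda_j^- .
\end{equation}
At a stationary point of $V$ it is the energy of the harmonic approximation \cite{W,TK}. It vanishes exactly when $\lambda_k\le0\le\lambda_{k+1}$.

We need three elementary inequalities:
\begin{gather}
\sum_i|x_i|^4\le C(N+|\nabla V|^2),\qquad
\sum_i|x_i|^6\le C(|x|^2+|\nabla V|^2),\label{el1}\\
\sum_i\big[(|x_i|-\sqrt\varepsilon)^+\big]^2\le\frac{|\nabla V|^2}{4\varepsilon^2}\qquad(\varepsilon>0).\label{el2}
\end{gather}
The first follows from $x\cdot\nabla V\ge\sum_i|x_i|^4-\varepsilon|x|^2$, and the second from $|x_i|^2x_i=(\nabla V-M_0x)_i$. For the third, put $y_i=(|x_i|-\sqrt\varepsilon)^+x_i/|x_i|$. The map $x_i\mapsto y_i$ is the gradient of a convex function, so $y\cdot Kx\ge0$. Hence $y\cdot\nabla V\ge2\varepsilon|y|^2$, which gives Eq.~(\ref{el2}). In particular, stationary points obey $|x_i|^2\le\varepsilon$.

\emph{Upper bound.} Let $x^*$ be a stationary point, with Hessian $M_*$, and let $\delta>0$. Put $D=(M_*^2+\delta^2)^{1/2}$ and $y=x-x^*$. As a trial state take $\exp(-y\cdot Dy/4h)$ times the Slater determinant of the $k$ lowest eigenvectors of $M_*$, and let $\Pi$ project onto these vectors. Then $y$ is Gaussian with covariance $hD^{-1}$; a bar denotes its average.

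Write $\nabla V=M_*y+v(y)$. The kinetic energy is $\frac14\tr D$. Gaussian integration by parts gives $\overline{M_*y\cdot v}=h\tr[M_*D^{-1}(\overline M-M_*)]$. Collecting terms,
\begin{equation}\label{up}
E_k\le\cE(x^*)+\frac14\tr\frac{(D-|M_*|)^2}{D}
+\tr\Big[\Big(\Pi-\frac12+\frac{M_*}{2D}\Big)(\overline M-M_*)\Big]
+\frac{\overline{|v|^2}}{4h}.
\end{equation}
Here $\overline{|y_i|^2}\le rh/\delta$ and $|v_i|\le C(|x_i^*||y_i|^2+|y_i|^3)$. The blocks of $\overline M-M_*$ are $O(h/\delta)$. The last three terms of Eq.~(\ref{up}) are therefore at most
\[
CN(\delta+h/\delta+h/\delta^2+h^2/\delta^3),
\]
which is $O(h^{1/3}N)$ for $\delta=h^{1/3}$.

Let $k_0$ be the number of negative eigenvalues of $M_0$. For $k\ge k_0$ we take $x^*=0$. For $k<k_0$ the Appendix provides a stationary point with $\cE(x^*)=0$. In both cases $\cE(x^*)=\sum_{j\le k}\lambda_j^+(0)$, and the upper bound in Eq.~(\ref{A}) follows.

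In particular $E_k\le CN$. On the other hand $H\ge|\nabla V|^2/4h-\frac12\tr|M|$ and $\tr|M|\le C(N+|x|^2)$. With Eq.~(\ref{el1}) this gives, for small $h$,
\begin{equation}\label{apr}
\langle|\nabla V|^2\rangle\le ChN,\qquad\langle|x|^2\rangle\le CN .
\end{equation}

\emph{Lower bound.} The usual localization near each stationary point does not give constants independent of $N$. Instead we complete a square that follows the unstable directions of $M(x)$ throughout field space.

Fix a smooth, odd, nondecreasing function $g$ with $g(s)=1$ for $s\ge1$, and set
\begin{equation}
J=g(M/\delta),\qquad u_b=\sum_a\partial_aJ_{ab},\qquad Y=\frac12J(\nabla V+hu).
\end{equation}
Expanding $\|h\nabla\Omega+Y\Omega\|^2\ge0$ gives
$h\|\nabla\Omega\|^2\ge\langle\dv Y-|Y|^2/h\rangle$. Since $\|J\|\le1$,
\begin{align*}
\dv Y&=\frac12\tr JM+\frac12u\cdot\nabla V+\frac h2\big(|u|^2+\mathcal T\big),\\
\frac{|Y|^2}{h}&\le\frac{|\nabla V|^2}{4h}+\frac12u\cdot\nabla V+\frac h4|u|^2,
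\end{align*}
where $\mathcal T=\sum_{a,c}[(\partial_a\partial_cJ)J]_{ca}$. The terms $u\cdot\nabla V$ cancel, which is the purpose of the correction $hu$ in $Y$. Thus
\begin{equation}
h\|\nabla\Omega\|^2+\frac{\langle|\nabla V|^2\rangle}{4h}\ge\frac12\langle\tr JM+h\mathcal T\rangle .
\end{equation}

Let $Z_\delta(x)$ be the number of eigenvalues of $M(x)$ in $[-\delta,\delta]$. Then $\tr JM\ge\tr|M|-\delta Z_\delta$. The Appendix shows that
\begin{equation}\label{T}
|\mathcal T|\le C\big(\delta^{-2}|x|^2+\delta^{-1}Z_\delta\big),
\end{equation}
with $C$ depending only on $r$ and $g$. Finally, $\psi^\dagger M\psi\ge\sum_{j\le k}\lambda_j$ in the sector with $k$ fermions. For $h\le\delta^2$ we obtain
\begin{equation}\label{low}
E_k\ge\big\langle\cE(x)-C\delta Z_\delta(x)-Ch\delta^{-2}|x|^2\big\rangle .
\end{equation}
Taking $\delta=h^{1/3}$ and using $Z_\delta\le rN$ and Eq.~(\ref{apr}), we find
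\begin{equation}\label{low2}
\langle\cE\rangle\le E_k+Ch^{1/3}N .
\end{equation}
Since $M\ge M_0$, we have $\cE(x)\ge\sum_{j\le k}\lambda_j^+(0)$. This completes the proof of Statement A.

\section{Supersymmetry breaking in the normal phase}\label{S4}

Let $\varepsilon<\varepsilon_F$ be regular. Then $\cE(0)=re_0N$ with $e_0>0$. Since $E_k=\|Q\Omega\|^2+\|Q^\dagger\Omega\|^2$, the Fermi sea breaks supersymmetry by an extensive amount. The density of states is smooth near $\varepsilon$, so
\begin{equation}\label{sig}
\sigma\simeq h\int\frac{dq}{\omega-\varepsilon}\quad(\varepsilon<0),\qquad
\sigma\simeq\nu(\varepsilon)\,h\ln\frac1h\quad(\varepsilon>0).
\end{equation}
Throughout this section we take
\[
\delta^2=h\sqrt{\ln(1/h)},\qquad D=(M_0^2+\delta^2)^{1/2}.
\]
Then $h/\delta^2\to0$ and $h\tr D^{-1}=r\sigma N(1+o(1))$.

\emph{Refined energy bounds.} Use Eq.~(\ref{up}) with $x^*=0$. Its second term is at most $\frac14\delta^4\tr D^{-3}$. This is $O(\delta^2N)$ for $\varepsilon>0$ and $O(\delta^4N)$ for $\varepsilon<0$, hence $o(\sigma N)$ in both cases. The last term is $O(\sigma^3N/h)=o(\sigma N)$. In the third term $\overline M-M_0$ is the scalar $(r+2)\sigma(1+o(1))$. Therefore
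\begin{equation}\label{up2}
E_k\le\cE(0)+c_*r\sigma N+o(\sigma N).
\end{equation}

In Eq.~(\ref{low}) we have $Z_\delta=0$ if $\varepsilon<0$ and $h$ is small. For $\varepsilon>0$ put $\beta=[\ln(1/h)]^{1/4}$. The shifts $\lambda_j(x)-\lambda_j(0)$ are nonnegative and sum to $\tr W$. An eigenvalue counted by $Z_\delta$ either starts in $[-\beta\delta,\delta]$ or is shifted by at least $(\beta-1)\delta$. Hence $\delta Z_\delta\le C\beta\delta^2N+\tr W/(\beta-1)$, and in both cases
\begin{equation}\label{low3}
E_k\ge\langle\cE\rangle-o(\sigma N)-o(1)\langle|x|^2\rangle .
\end{equation}

\emph{Cost of a nonzero field.} Put $\xi=\varepsilon_F-\varepsilon$ and $f(\lambda)=\lambda^--(\xi-\lambda)^+$. Then $\cE(x)\ge k\xi+\tr f(M)$, with equality at $x=0$ in the thermodynamic limit. The derivative $f'$ is the indicator of $(0,\xi)$.

Let $\chi$ be smooth and supported in $(0,\xi)$, with $0\le\chi\le1$. The diagonal blocks of $\chi(M_0)$ equal the scalar $\bar\chi=\int\chi(\omega-\varepsilon)dq$, which can be made arbitrarily close to $\rho-\cN(\varepsilon)$. For symmetric $A$ and block-diagonal $X\ge0$, monotonicity of eigenvalues and $f'\ge\chi$ give
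\begin{align}
\tr f(M_0+A+X)-\tr f(M_0+A)&\ge\int_0^1\tr[\chi(M_0+A+sX)X]\,ds\nonumber\\
&\ge\bar\chi\tr X-\|\chi'\|_\infty(\|A\|_2+\|X\|_2)\|X\|_2 .\label{tay}
\end{align}
In the last step we used the Hilbert--Schmidt bound $\|\chi(A_1)-\chi(A_2)\|_2\le\|\chi'\|_\infty\|A_1-A_2\|_2$.

For $0<t<1$, call a site small if $|x_i|^2\le t$ and large otherwise. Define
\[
X_s=\sum_{\rm small}|x_i|^2,\qquad X_l=\sum_{\rm large}\min(|x_i|^2,1).
\]
Let $W^s$ be the part of $W$ on small sites. Let $U$ equal $\min(|x_i|^2,1)$ on large sites and zero elsewhere. Then $M\ge M_0+\tau U+W^s$ for $0<\tau\le1$.

First apply Eq.~(\ref{tay}) with $A=0$, $X=\tau U$, one fixed $\chi$ with $\bar\chi>0$, and a small fixed $\tau$. The increase is at least $2c_0X_l$, where $c_0>0$ does not depend on $t$. Next apply it with $A=\tau U$, $X=W^s$ and a second function $\chi$. Since $\|W^s\|_2^2\le CtX_s$ and $\|U\|_2^2\le rX_l$, the increase is at least
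\[
(r+2)\bar\chi X_s-C\|\chi'\|_\infty\sqrt t\,(X_s+X_l).
\]
Given $0<\kappa\le c_*/2$, we choose this $\chi$ and then $t$ so that
\begin{equation}\label{gain}
\cE(x)-\cE(0)\ge(c_*-\kappa)X_s+c_0X_l .
\end{equation}

Equations (\ref{up2}), (\ref{low3}) and (\ref{gain}) yield
\begin{equation}\label{bal}
(c_*-\kappa)\langle X_s\rangle+c_0\langle X_l\rangle\le c_*r\sigma N+o(\sigma N)+o(1)\langle|x|^2\rangle .
\end{equation}
For $R\ge1$ we have $|x|^2\le X_s+R^2X_l+R^{-4}\sum_i|x_i|^6$. By Eqs.~(\ref{el1}) and (\ref{apr}),
\begin{equation}\label{tail}
\langle|x|^2\rangle\le\langle X_s\rangle+R^2\langle X_l\rangle+CR^{-4}\big(\langle|x|^2\rangle+hN\big).
\end{equation}
With $\kappa$ fixed and $R$ large, the last two inequalities give $n\le C\sigma$.

\emph{Fluctuations forced by the uncertainty principle.} We now bound the structure factor from below, in the spirit of Ref.~\cite{PiS}. Let $J_0=\operatorname{sgn}M_0$, with $\operatorname{sgn}0=1$, and put
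\[
\mathbf p=\sqrt h\,\nabla\Omega,\qquad
\mathbf z=\mathbf p+\frac{J_0\nabla V}{2\sqrt h}\,\Omega .
\]
The matrix $J_0$ is constant and orthogonal, so
\[
E_k=\|\mathbf z\|^2+\big\langle\psi^\dagger M\psi-\tfrac12\tr(1-J_0)M\big\rangle
\ge\|\mathbf z\|^2+\cE(0)-\langle\tr W\rangle .
\]
Hence $\|\mathbf z\|^2\le C\sigma N$.

Let $B$ project onto any set of wave vectors symmetric under $q\to-q$, and let $G=BD^{-1}$. Integration by parts gives
\[
\|G\mathbf p\|^2=\operatorname{Re}(G\mathbf p,G\mathbf z)+\tfrac14\langle\tr G^2J_0M\rangle .
\]
Here $\tr G^2J_0M_0\le\tr G\le C\sigma N/h$. Both $\|G\mathbf z\|^2$ and $|\langle\tr G^2J_0W\rangle|$ are at most $C\sigma N/\delta^2=o(\sigma N/h)$. Therefore, uniformly in $B$,
\begin{equation}\label{mom}
\|G\mathbf p\|^2\le\tfrac14\tr G+o(\sigma N/h).
\end{equation}

Let $\tilde x_i=\phi(x_i)$, where $\phi$ is a fixed smooth map with bounded derivative that equals the identity near the origin. Another integration by parts gives
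\[
\tfrac12|\langle\dv(G\tilde x)\rangle|\le h^{-1/2}\|G\mathbf p\|\,\langle|B\tilde x|^2\rangle^{1/2}.
\]
The diagonal blocks of $G$ are equal scalars. The expected fraction of sites outside a fixed neighbourhood of the origin is $O(\sigma)$. So $\langle\dv(G\tilde x)\rangle=(1+o(1))\tr G$, and Eq.~(\ref{mom}) implies
\begin{equation}\label{unc}
\langle|B\tilde x|^2\rangle\ge h\tr G-o(\sigma N).
\end{equation}

Take $B=1$ and a map with $|\phi(y)|\le|y|$ that vanishes for $|y|^2\ge t$. Then $\langle X_s\rangle\ge r\sigma N(1-o(1))$. Equation (\ref{bal}) now gives
\[
\langle X_l\rangle\le(C\kappa+o(1))\sigma N,\qquad
\langle X_s\rangle\le(r+C\kappa+o(1))\sigma N,
\]
with $C$ independent of $\kappa$. Insert these bounds in Eq.~(\ref{tail}), and let $\kappa\to0$ and then $R\to\infty$. The result is $n=r\sigma+o(\sigma)$. The energy formula in Eq.~(\ref{B1}) follows from Eqs.~(\ref{up2}), (\ref{low3}) and (\ref{gain}).

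Finally take $\tilde x=x$, and let $B$ select the wave vectors at which $S(q)<rh/D(q)$. By Eq.~(\ref{unc}), the negative part of $S-rh/D$ has sum $o(\sigma N)$. Its total sum is also $o(\sigma N)$, by Eq.~(\ref{B1}). Replacing $\delta^2$ by $h$ changes $rh/D$ by terms of one sign with sum $o(\sigma N)$. This proves Eq.~(\ref{B2}) and Statement B.

\section{Condensation}\label{S5}

Let $\varepsilon>\varepsilon_F$, so that $e_0=0$. Put $s=h^{1/12}$. By Eqs.~(\ref{A}), (\ref{apr}), (\ref{low2}) and Markov's inequality, with probability $1-o(1)$
\begin{equation}\label{typ}
|\nabla V(x)|^2\le s^2N,\qquad\cE(x)\le s^2N .
\end{equation}
A typical field thus nearly solves the stationary Ginzburg--Landau equation. It also has nearly $k$ unstable directions: at most $k+sN$ eigenvalues lie below $-s$, and at least $k-sN$ do not exceed $s$. For the rest of the section, $x$ is any field satisfying Eq.~(\ref{typ}). Equations (\ref{el1}) and (\ref{el2}) give $\sum_i|x_i|^4\le CN$ and $\sum_i(|x_i|^2-\varepsilon)^+=o(N)$.

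For the lower bound on $\hat n$ we use Birman--Schwinger counting \cite{RS}. Fix $\mu\in(\varepsilon_F,\varepsilon)$, and let $P$ project onto $\omega<\mu$. For small $h$ the matrix $A=-M_0-s$ is positive on the range of $P$. The nonnegative matrix $A^{-1/2}PWPA^{-1/2}$ has at most $\tr(PA^{-1}W)$ eigenvalues that are $\ge1$. So $M+s$ is negative on a subspace of dimension at least $\tr P-\tr(PA^{-1}W)$. This dimension cannot exceed $k+sN$, whence
\[
r[\cN(\mu)-\rho]\le(r+2)\,\hat n\int_{\omega<\mu}\frac{dq}{\varepsilon-s-\omega}+s .
\]
This gives the bound $n_-$.

For the upper bound, note that $M\ge K-\operatorname{diag}(\varepsilon-|x_i|^2)^+$. Therefore
\[
s^2N\ge\sum_{j\le k}\lambda_j\ge rN\int_{\omega<\varepsilon_F}\omega\,dq-r\sum_i(\varepsilon-|x_i|^2)^+ .
\]
The last sum equals $N(\varepsilon-\hat n)+o(N)$, which gives the bound $n_+$.

Summing the force over the sites removes $K$:
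\[
\varepsilon Nm=\sum_i|x_i|^2x_i-\sum_i(\nabla V)_i .
\]
The last term is at most $sN$ in modulus. By Eq.~(\ref{el2}) and the Schwarz inequality, $\sum_i|x_i|^3\le\sqrt\varepsilon\,|x|^2+o(N)$. Hence $|m|\le\hat n/\sqrt\varepsilon+o(1)$, and Eq.~(\ref{C1}) is proved.

It remains to treat $\varepsilon\downarrow\varepsilon_F$ for $d\ge2$ and $\varepsilon_F<4$. The Appendix proves the following fact.

\smallskip\noindent
(P) \emph{For each $w>0$ there is $\gamma>0$ such that, for all large $L$ and every scalar potential $0\le U_i\le1$ with mean at least $w$, the $N\times N$ matrix $K+U$ has at most $(\rho-\gamma)N$ eigenvalues in $(-\infty,\varepsilon_F+\gamma]$.}
\smallskip

Take $U_i=\min(|x_i|^2,1)$. Since $M\ge M_0+U$, the scalar matrix $K+U$ has at least $(k-sN)/r$ eigenvalues not exceeding $\varepsilon+s$. If $\varepsilon<\varepsilon_F+\gamma$ and $h$ is small, (P) forces the mean of $U$ to be less than $w$. Then $\hat n\le\max(1,\varepsilon)w+o(1)$. As $w$ is arbitrary, Statement C follows.

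\section{Discussion}\label{S6}

The weak-noise condensation point is $\varepsilon=\varepsilon_F$, that is,
\begin{equation}
T_c=[1-\varepsilon_F(\rho)]\,T_{c0}.
\end{equation}
At low density in three dimensions $\varepsilon_F\simeq(6\pi^2\rho)^{2/3}$, and in general $\varepsilon_F\propto\rho^{2/d}$. This law replaces the square root of Ref.~\cite{OS} and contains no adjustable constant. The mechanism is a count of unstable modes. A state of zero energy needs one unstable direction for each fermion, and a nonzero field can only remove such directions. The field can therefore grow only after the unstable modes at $x=0$ outnumber the fermions.

Cooling passes through three regimes.
\begin{enumerate}
\item For $T>T_{c0}$ the field has ordinary fluctuations, with $n$ of order $h$.
\item For $T_c<T<T_{c0}$ and regular $\varepsilon$, we have $n\simeq r\nu(\varepsilon)h\ln(1/h)$. By Eq.~(\ref{B2}), asymptotically all of this weight lies on the surface $\omega(q)=\varepsilon$. These are the inhomogeneous fluctuations anticipated in Ref.~\cite{OS}, and they resemble those of Brazovskii's model \cite{Br}. The surface grows out of $q=0$ at $T_{c0}$ and reaches the Fermi surface at $T_c$.
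\item For $T<T_c$ the mean square field stays positive as $h\to0$. If $\varepsilon_F$ is regular, choosing $\mu=\varepsilon-\kappa(\varepsilon-\varepsilon_F)$ in Eq.~(\ref{C2}) with small $\kappa$ shows that $n_-$ is at least of order $(T_c-T)/|\ln(1-T/T_c)|$ near the threshold.
\end{enumerate}

The condensate is never homogeneous. By Eq.~(\ref{C1}), its zero-momentum fraction $|m|^2/\hat n$ is asymptotically at most $n_+/\varepsilon<1$. For $d\ge2$ and $\varepsilon_F<4$ the transition is continuous, and this fraction vanishes at $T_c$. Condensation also restores supersymmetry to leading order, whereas in Ref.~\cite{OS} it accompanies the breaking. Indeed $e_0$ vanishes for $\varepsilon\ge\varepsilon_F$, and its second derivative jumps by $\nu(\varepsilon_F)$ at a regular threshold.

The transition established here is sharp in the limit $h\to0$ taken after $L\to\infty$. We do not prove long-range order or a singularity at fixed $h$. Nor do we determine the spatial pattern of the condensate, since the bounds allow both periodic modulation and large domains. The fermions are those of the Langevin theory, and no claim is made about a particular atomic mixture.

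\section*{Appendix}
\setcounter{equation}{0}
\def\theequation{A.\arabic{equation}}

\emph{Proof of Eq.~(\ref{T}).} The third and fourth derivatives of $V$ are fully symmetric and vanish unless all indices belong to one site $i$. They satisfy $|V_{abc}|\le C|x_i|$ and $|V_{abce}|\le C$. Write $\mathcal T=\mathcal T_1+\mathcal T_2$, where $\mathcal T_1$ contains two first derivatives $M_a=\partial_aM$ and $\mathcal T_2$ contains $\partial_a\partial_cM$.

Since $g'$ is smooth and compactly supported,
\[
g(y)=\int\eta(s)\,\frac{e^{isy}-1}{is}\,ds
\]
with rapidly decreasing $\eta$. Apply Duhamel's formula twice to $e^{isM/\delta}$. It expresses $\mathcal T_1$ as an integral, of total weight at most $C\delta^{-2}$, of the sums
\[
I_1=\sum_{a,c}(\mathcal U_1M_c\,\mathcal U_2M_a\,\mathcal U_3J)_{ca},\qquad
I_2=\sum_{a,c}(\mathcal U_1M_a\,\mathcal U_2M_c\,\mathcal U_3J)_{ca},
\]
with unitary matrices $\mathcal U_j$.

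The first sum equals $v\cdot\mathcal U_2v'$, where
\[
v_e=\sum_{b,c}V_{cbe}(\mathcal U_1)_{cb},\qquad v'_e=\sum_{a,b}V_{abe}(\mathcal U_3J)_{ba}.
\]
Both vectors have norm at most $C|x|$, so $|I_1|\le C|x|^2$. For the second sum, let $|\mathcal U_{ij}|$ denote the Hilbert--Schmidt norm of an $r\times r$ block. Then
\[
|I_2|\le C\sum_{i,j}|x_i||x_j|\,|(\mathcal U_1)_{ji}|\,|(\mathcal U_2)_{ij}|\le C|x|^2
\]
by the Schwarz inequality and unitarity. Thus $|\mathcal T_1|\le C\delta^{-2}|x|^2$.

Let $\varphi_j$ be real orthonormal eigenvectors of $M$, and let $g_j=g(\lambda_j/\delta)$. The first-order variation of a matrix function gives
\[
\mathcal T_2=\sum_{j,l}\frac{g_j-g_l}{\lambda_j-\lambda_l}\,g_l\,w_{jl},\qquad
w_{jl}=\sum_{a,b,c,e}V_{abce}\,\varphi_j(c)\varphi_j(b)\varphi_l(e)\varphi_l(a),
\]
where a quotient with equal eigenvalues means the derivative. Since $w_{jl}=w_{lj}$, the coefficient can be symmetrized to $(g_j^2-g_l^2)/2(\lambda_j-\lambda_l)$. This is at most $C/\delta$ in modulus, and it vanishes unless $|\lambda_j|<\delta$ or $|\lambda_l|<\delta$. By completeness,
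\[
\sum_l|w_{jl}|\le C\sum_{l,i}|\varphi_j(i)|^2|\varphi_l(i)|^2=Cr .
\]
Hence $|\mathcal T_2|\le CZ_\delta/\delta$.

\medskip
\emph{Stationary points with $\cE=0$ for $k<k_0$.} This is a finite-dimensional form of the Morse index theory of min-max critical points \cite{LS}. Radial deformation identifies $\{V<0\}$, up to homotopy, with the set of unit vectors on which the form $M_0$ is negative. That set retracts onto the unit sphere of the negative eigenspace. Both deformations respect $x\to-x$, so $\{V<0\}/\pm$ has the homotopy type of $\mathbb{RP}^{k_0-1}$.

A polynomial has finitely many critical values. For small $\eta>0$, the compact manifold with boundary $\{V\le-\eta\}/\pm$ therefore has the same homotopy type, and its $k$th Betti number modulo 2 is one. Approximate $V$ in $C^2$ by Morse functions on this manifold, leaving it unchanged near the boundary. By the Morse inequalities \cite{Mi}, each approximant has a critical point of index $k$. A limit of these points is a stationary point of $V$ with $\lambda_k\le0\le\lambda_{k+1}$, where the first condition is void for $k=0$.

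\medskip
\emph{Proof of (P).} Suppose (P) fails along a sequence with $L\to\infty$ and $\gamma\to0$. Translate each potential by a uniformly random lattice vector. A subsequence converges in law to a stationary potential $U$ on $\mathbb Z^d$ with mean at least $w$.

Let $\Tr$ denote the trace per site, that is, the expected diagonal matrix element \cite{PF}. The moments of the eigenvalue distributions converge, so
\[
\cN_U:=\Tr\,\mathbf 1_{(-\infty,\varepsilon_F]}(K+U)\ge\rho .
\]
Every ergodic component has $\cN_U\le\rho$, because $U\ge0$. To reach a contradiction it suffices to show that $\cN_U<\rho$ when $U$ is ergodic with mean $\bar u>0$.

For small $t>0$, let $P$ project onto $\omega\ge\varepsilon_F-t\bar u/2$. On its range define
\[
A=K-\varepsilon_F+t\bar u,\qquad X=tA^{-1/2}P(U-\bar u)PA^{-1/2}.
\]
We have $K+U-\varepsilon_F\ge A+t(U-\bar u)$. This form is positive on the image under $A^{-1/2}$ of the spectral subspace $X>-1/2$. The min-max principle holds with $\Tr$ in place of dimension, since two covariant projections whose traces sum to more than one have intersecting ranges. Thus
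\begin{equation}\label{bs}
\cN_U\le\cN(\varepsilon_F-t\bar u/2)+4\Tr X^2 .
\end{equation}

On the range of $P$ we have $A(q)\ge a(q)/C$, where $a(q)=|\omega(q)-\varepsilon_F|+t$. Hence
\[
\Tr X^2\le Ct\int I_t(p)\,\varsigma(dp),\qquad I_t(p)=t\int\frac{dq}{a(q)a(q+p)},
\]
where $\varsigma$ is the spectral measure of the random field $U-\bar u$. By the mean ergodic theorem $\varsigma(\{0\})=0$. By the Schwarz inequality $I_t(p)\le t\int a^{-2}dq\le C$. We claim that $I_t(p)\to0$ as $t\to0$ for each $p\ne0$.

For $d\ge2$ and $0<\varepsilon_F<4$, the Fermi surface $\Sigma$ is an analytic radial graph over the sphere, and so it is connected. If $\omega(q+p)=\varepsilon_F$ on a subset of $\Sigma$ of positive area, analyticity extends this identity to all of $\Sigma$. Reflecting $q_\alpha$ then gives $\sin p_\alpha=0$ for every $\alpha$. As $p\ne0$, some $p_\alpha$ equals $\pi$. A point of $\Sigma$ with $q_\alpha=0$ then has $\omega(q+p)\ge4>\varepsilon_F$, a contradiction. So $\Sigma\cap(\Sigma-p)$ has zero area.

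Let $\Gamma_\kappa$ be the closed set where both $\omega(q)$ and $\omega(q+p)$ lie within $\kappa$ of $\varepsilon_F$. Its complement contributes $O(t\ln(1/t)/\kappa)$ to $I_t(p)$. The set itself contributes at most $C(t\int_{\Gamma_\kappa}a^{-2}dq)^{1/2}$. As $t\to0$, the upper limit of this expression is at most $C[\text{area}(\Sigma\cap\Gamma_\kappa)]^{1/2}$, which vanishes as $\kappa\to0$. This proves the claim.

Dominated convergence now gives $\Tr X^2=o(t)$, and Eq.~(\ref{bs}) becomes
\[
\cN_U\le\rho-\tfrac12\nu(\varepsilon_F)\bar u\,t+o(t)<\rho
\]
for small $t$, as required.

\end{document}
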